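\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{An elementary proof of one-bit recovery by linear programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Plan and Vershynin showed that a linear program estimates the direction of every effectively sparse
vector from the signs of a few Gaussian measurements. We give a short, self-contained proof of their
theorem, with its full probability bound. The randomness of the matrix is used only on one finite set
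of vectors, through Markov's inequality. Maurey's sampling argument, run in a norm that depends on the
matrix, then rounds both the signal and the output of the program to this set.
The proof shows that $O(\delta^{-4} s \log(2n/s))$ measurements suffice for accuracy $\delta$.
\end{abstract}

\maketitle

\section{Introduction}

In compressed sensing one reconstructs a sparse signal $x \in \R^n$ from the vector $Ax$, where
$A$ is a known $m \times n$ matrix with few rows. Any physical device rounds the entries of $Ax$.
The coarsest model of rounding, proposed by Boufounos and Baraniuk \cite{BB}, keeps only
$$
y = \sign(Ax).
$$
The length of $x$ is then lost, and the task is to estimate its direction.

Plan and Vershynin \cite{PV} proved that when $A$ is Gaussian, a linear program does this for all
effectively sparse signals at once. Their proof rests on restricted isometry estimates, which control
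$A$ on an infinite set of vectors, and so does its later simplification by Foucart \cite{Foucart}.
This paper shows that {\em tail bounds for fixed vectors and one variance computation} are enough.

\subsection{Main results}

Let $a_1,\ldots,a_m$ be the rows of $A$. The program of \cite{PV} is
\begin{equation} \label{eq:program}
\min \|x'\|_1 \quad \text{subject to} \quad
y_i \ip{a_i}{x'} \ge 0 \ \text{ for all } i \quad \text{and} \quad \|Ax'\|_1 = m.
\end{equation}
A nonzero vector $x$ is {\em effectively $s$-sparse} if $\|x\|_1 \le \sqrt{s}\,\|x\|_2$.
This includes all nonzero vectors with at most $s$ nonzero entries.
The ratio $\|x\|_1^2/\|x\|_2^2$ always lies in $[1,n]$, so we take $1 \le s \le n$ throughout,
as is implicit in \cite{PV}. The number $s$ need not be an integer.

\begin{theorem}[Uniform recovery] \label{thm:main}
Let $A$ be an $m \times n$ matrix of independent $N(0,1)$ variables. Let $\delta \in (0,2]$, and suppose that
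\begin{equation} \label{eq:m}
m \ge C \delta^{-4} s \log(2n/s).
\end{equation}
Then there is an event of probability at least $1 - 3\exp(-\delta m/200)$ on which, for every
effectively $s$-sparse $x \in \R^n$, the program \eqref{eq:program} with $y = \sign(Ax)$ has a solution,
and every solution $\hat{x}$ obeys
\begin{equation} \label{eq:error}
\left\| \frac{\hat{x}}{\|\hat{x}\|_2} - \frac{x}{\|x\|_2} \right\|_2 \le \delta.
\end{equation}
\end{theorem}

The main theorem of \cite{PV} is a special case.

\begin{corollary}[Theorem 1.1 of Plan and Vershynin] \label{cor:PV}
Let $A$ be an $m \times n$ matrix of independent $N(0,1)$ variables, with $m$ arbitrary, and put
$$
\delta = C_0 \Big( \frac{s}{m} \log(2n/s) \log(2n/m + 2m/n) \Big)^{1/5}.
$$
With probability at least $1 - 3\exp(-\delta m/200)$, the bound \eqref{eq:error} holds for every
effectively $s$-sparse $x$ and every solution $\hat{x}$ of \eqref{eq:program} with $y = \sign(Ax)$.
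\end{corollary}

\begin{proof}
For $\delta > 2$ the bound is trivial. For $\delta \le 2$, the inequality $2n/m + 2m/n \ge 4$ gives
$\delta^4 m \ge \delta^5 m/2 \ge \frac12 C_0^5 \, s \log(2n/s)$. This is \eqref{eq:m} if $C_0^5 = 2C$.
\end{proof}

\begin{remark}[Linear form]
To write \eqref{eq:program} as a linear program, one replaces its last constraint by
$\sum_i y_i \ip{a_i}{x'} = m$. Under the convention $\sign(0) = 0$, the two forms may differ when $Ax$
has a zero entry. The proof below applies to both, since in both the vector $mx/\|Ax\|_1$ is feasible
and all feasible vectors satisfy $\|Ax'\|_1 \ge m$.
\end{remark}

\begin{remark}[Dependence on the accuracy]
Theorem~\ref{thm:main} improves the exponent $1/5$ to $1/4$ and removes one logarithm.
These gains can also be obtained from the works discussed next; our contribution is the proof.
The optimal exponent for uniform recovery is $1/3$, up to logarithmic factors \cite{CMY},
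and we do not pursue it.
\end{remark}

\subsection{Prior work}

The original proof \cite{PV} has two halves. One shows that random hyperplanes cut the effectively
sparse part of the sphere into small cells. It uses a convexification lemma, entropy estimates,
the restricted isometry property, and a uniform concentration inequality for $\|Ax\|_1$.
The other bounds $\|\hat{x}\|_2$ from below by enumerating the vertices of the feasible polytopes.
We keep two elementary ideas from that proof: comparing $\hat{x}$ with a rescaled signal, and
separating a fixed pair of points with a margin. The second is reproved in
Lemma~\ref{lem:finite}(c), following \cite[Lemmas 4.4 and 4.6]{PV}.

The shortest earlier analysis of \eqref{eq:program} that we know is due to Foucart
\cite[Theorem 8]{Foucart}; see also \cite{DJR}. It assumes that a multiple of $\|Ax\|_1$ equals $\|x\|_2$,
up to relative error of order $\delta^2$, for all effectively $9s$-sparse $x$. A block decomposition
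then bounds $\|\hat{x}\|_2$ from below, and the parallelogram law gives \eqref{eq:error}, as in the
curvature argument of \cite[Section 3]{PV2}. For Gaussian matrices the assumption follows from
symmetrization, the contraction principle, Gaussian concentration and a mean width estimate
\cite[Lemma 2.1]{PV2}. This route gives failure probability $\exp(-c\delta^4 m)$, which is weaker
than the $\exp(-c\delta m)$ of \cite{PV}. The stronger bound can be restored by adding the local embedding
theorem of Oymak and Recht \cite{OR}, which uses the inequalities of Sudakov and Slepian.
Related tessellation results appear in \cite{BL, DM}. From Foucart we take the idea that an upper bound
on $A$ prevents $\hat{x}$ from being short.

Our rounding step is Maurey's empirical method \cite{Pisier}. Its combination with a margin and a
union bound is familiar from the work of Schapire, Freund, Bartlett and Lee on boosting \cite{SFBL}.
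Its use with a quadratic form that depends on the data appears, for example, in Zhang's covering
bounds \cite{Zhang} and in Oliveira's transfer principle \cite{Oliveira}.
The closest work in method is that of Chinot, Kuchelmeister, L\"offler and van de Geer \cite{CKLG}.
They apply Maurey's method to hyperplane tessellations and to the effective sparsity of
maximum margin classifiers. They allow heavy tails and reach the exponent $1/3$, but their guarantees
have polynomially small failure probability and extra powers of $\log n$, so they do not give
Corollary~\ref{cor:PV}.

The observation made here is that the plain second moment form of Maurey's argument, applied to
$x$ and $Ax$ together, handles both halves of the original proof. No restricted isometry theorem,
mean width, comparison inequality, block decomposition or vertex count is needed.

\subsection{Notation and organization of the paper}

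The letters $c, C, C_0, C_1$ stand for positive absolute constants. We write $B_1^n$ for the unit ball of
$\ell_1^n$, $S^{n-1}$ for the Euclidean unit sphere, and $e_1,\ldots,e_n$ for the standard basis.
The direction of a vector $u \ne 0$ is $\bar{u} = u/\|u\|_2$. The triangle inequality, with
intermediate point $w/\|u\|_2$, gives
\begin{equation} \label{eq:directions}
\|\bar{u} - \bar{w}\|_2 \le 2\,\|u - w\|_2 / \|u\|_2 \qquad \text{for } u, w \ne 0.
\end{equation}

Section~\ref{sec:strategy} states two lemmas and derives Theorem~\ref{thm:main} from them.
The lemmas are proved in Sections~\ref{sec:geometry} and \ref{sec:hyperplanes}.

\section{Strategy of the proof} \label{sec:strategy}

A net argument usually rounds $x$ to a nearest point $u$ of the net. One must then bound $A(x-u)$
over all possible rounding errors, and this is where restricted isometries enter. But only the net has
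to be fixed in advance. The point $u$ may be chosen {\em after $A$ is known}, and then just one
rounding error needs to be small. The first lemma, which is deterministic, says that this can
be arranged whenever the columns of $A$ are not too long.

\begin{lemma}[One net for all matrices] \label{lem:net}
For every $\varepsilon \in (0,1)$ there is a finite set $\NN \subset \R^n$ that contains
$\sqrt{s}\,e_1, \ldots, \sqrt{s}\,e_n$, satisfies
$\log |\NN| \le 12\,\varepsilon^{-2} s \log(2n/s)$, and has the following property.
If $A$ is any $m \times n$ matrix whose columns have Euclidean norm at most $2\sqrt{m}$,
and $\|x\|_1 \le \sqrt{s}$, then some $u \in \NN$ satisfies
$$
\|x - u\|_2 \le \varepsilon \quad \text{and} \quad \|A(x-u)\|_2 \le \varepsilon \sqrt{m}.
$$
\end{lemma}

The second lemma contains everything we use about Gaussian matrices.

\begin{lemma}[Finite sets] \label{lem:finite}
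Let $F \subset S^{n-1}$ be finite, let $\delta \in (0,2]$, and put $\tau = \delta/25$.
With probability at least $1 - 3|F|^2 e^{-\tau m/4}$, an $m \times n$ matrix $A$ of independent
$N(0,1)$ variables satisfies, for all $u, v \in F$:
\begin{enumerate}[\upshape (a)]
\item $\|Au\|_2 \le 2\sqrt{m}$;
\item $\|Au\|_1 \ge m/4$;
\item if $\|u - v\|_2 \ge \delta/2$, then $\ip{a_i}{u} > \tau$ and $\ip{a_i}{v} < -\tau$
for at least $\tau m/4$ indices $i$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\tau = \delta/25$ and $\varepsilon = \tau^{3/2}/30$, so that $\varepsilon \le \delta/750 \le 1/375$.
Take $\NN$ from Lemma~\ref{lem:net}, and let $F$ be the set of directions of its nonzero points.
If $C$ in \eqref{eq:m} is large enough, then
$$
2\log|F| \le C_1 \delta^{-3} s \log(2n/s) \le \tau m/8.
$$
Hence (a)--(c) hold with probability at least $1 - 3e^{-\tau m/8} = 1 - 3e^{-\delta m/200}$.
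Fix a matrix $A$ for which they hold. Since $e_1,\ldots,e_n \in F$, property (a) shows that
Lemma~\ref{lem:net} applies to $A$.

\smallskip
{\em Step 1: Rounding the signal and the solution.}
Let $x$ be effectively $s$-sparse, scaled so that $\|x\|_2 = 1$, and round it to $u \in \NN$ by
Lemma~\ref{lem:net}. Then $\|u\|_2 \ge 1 - \varepsilon$. By (b) and the Cauchy--Schwarz inequality,
$$
\lambda := \frac{\|Ax\|_1}{m} \ge \frac{\|Au\|_1}{m} - \frac{\|A(x-u)\|_2}{\sqrt{m}}
\ge \frac{1-\varepsilon}{4} - \varepsilon \ge 0.24.
$$
The feasible set of \eqref{eq:program} is closed and contains $x/\lambda$, so a solution exists.
Let $\hat{x}$ be any solution and put $z = \lambda \hat{x}$. By minimality,
$\|z\|_1 \le \|x\|_1 \le \sqrt{s}$, so Lemma~\ref{lem:net} also rounds $z$ to some $v \in \NN$.
Since $\|A\hat{x}\|_1 \ge m$, property (a) gives
$$
\lambda \le \frac{\|Az\|_1}{m} \le \frac{\|Av\|_2 + \|A(z-v)\|_2}{\sqrt{m}} \le 2\|v\|_2 + \varepsilon.
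$$
Thus both $\|u\|_2$ and $\|v\|_2$ are at least $1/10$.

\smallskip
{\em Step 2: Comparing the directions.}
Suppose that $\|\bar{u} - \bar{v}\|_2 \ge \delta/2$. By (c), at least $\tau m/4$ indices $i$ satisfy
$$
\ip{a_i}{u} > \tau/10 \quad \text{and} \quad \ip{a_i}{v} < -\tau/10.
$$
The sign constraints in \eqref{eq:program} force $\ip{a_i}{x} \le 0$ or $\ip{a_i}{z} \ge 0$ for every $i$.
So at each of these indices, one of the vectors $A(x-u)$ and $A(z-v)$ has an entry of magnitude
at least $\tau/10$. Therefore
$$
\frac{\tau^3 m}{400} \le \|A(x-u)\|_2^2 + \|A(z-v)\|_2^2 \le 2\varepsilon^2 m = \frac{\tau^3 m}{450},
$$
a contradiction. Hence $\|\bar{u} - \bar{v}\|_2 < \delta/2$, and \eqref{eq:directions} yields
$$
\|x - \bar{z}\|_2 \le \|x - \bar{u}\|_2 + \|\bar{u} - \bar{v}\|_2 + \|\bar{v} - \bar{z}\|_2
\le 20\varepsilon + \delta/2 + 20\varepsilon \le \delta.
$$
This is \eqref{eq:error}, because $z$ and $\hat{x}$ have the same direction.
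\end{proof}

\section{Geometry of the $\ell_1$ ball} \label{sec:geometry}

In this section the matrix is fixed, and the only randomness is that of Maurey's sampling.

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Let $k = \lceil 5s/\varepsilon^2 \rceil$, so that $5s \le k \le 6s/\varepsilon^2$.
Let $\NN$ consist of all averages of $k$ of the $2n$ vertices $\pm\sqrt{s}\,e_j$ of $\sqrt{s}B_1^n$,
with repetitions allowed. In particular, $\NN$ contains the vertices.
Counting multisets, and writing $t = 2n/s \ge 2$, we get
$$
|\NN| \le \binom{2n+k-1}{k} \le \big( e(1 + 2n/k) \big)^k \le \big( e(1 + t/5) \big)^k \le t^{2k}.
$$
This is the required bound on the size.

Given $A$, define a Euclidean norm on $\R^n$ by
$$
\|w\|_A^2 = \|w\|_2^2 + \frac{1}{m}\|Aw\|_2^2.
$$
By the assumption on the columns, every vertex has squared norm at most $s + 4s = 5s$.
A point $x \in \sqrt{s}B_1^n$ is a convex combination of vertices, so $x = \E X$ for a random vertex $X$.
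The average $U$ of $k$ independent copies of $X$ lies in $\NN$. Since variances of independent vectors add,
$$
\E \|U - x\|_A^2 = \frac{\E\|X\|_A^2 - \|x\|_A^2}{k} \le \frac{5s}{k} \le \varepsilon^2.
$$
Some value $u$ of $U$ therefore satisfies $\|u - x\|_A \le \varepsilon$, which gives both inequalities.
\end{proof}

\section{Random hyperplanes and finite sets} \label{sec:hyperplanes}

It remains to prove three tail bounds for fixed vectors. Each follows from Markov's inequality applied
to an exponential.

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Fix $u, v \in F$. The entries of $Au$ are independent copies of a standard normal variable $g$,
whose density is at most $2/5$. We have $\E e^{g^2/4} = \sqrt{2}$ and
$\E e^{-4|g|} \le \frac25 \int_{\R} e^{-4|r|}\,dr = \frac15$. Hence
$$
\Prob\big\{ \|Au\|_2^2 > 4m \big\} \le (\sqrt{2}/e)^m
\quad \text{and} \quad
\Prob\big\{ \|Au\|_1 < m/4 \big\} \le (e/5)^m.
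$$
Both bounds are smaller than $e^{-m/2} \le e^{-\tau m/4}$.

Now suppose that $\|u - v\|_2 \ge \delta/2$, so that the angle $\theta$ between $u$ and $v$ is at least $\delta/2$.
The projection of $a_i$ onto a plane containing $u$ and $v$ has a uniformly distributed direction, so
$\ip{a_i}{u} > 0 > \ip{a_i}{v}$ with probability $\theta/(2\pi)$.
(This is also true for $n = 1$, where $\theta = \pi$.)
Each of the events $0 < \ip{a_i}{u} \le \tau$ and $-\tau \le \ip{a_i}{v} < 0$ has probability at most $2\tau/5$.
Removing them leaves
$$
p := \Prob\big\{ \ip{a_i}{u} > \tau,\ \ip{a_i}{v} < -\tau \big\}
\ge \frac{25\tau}{4\pi} - \frac{4\tau}{5} \ge \tau.
$$
The number $S$ of indices for which this last event occurs satisfies
$\E e^{-S} = \big(1 - p(1 - e^{-1})\big)^m \le e^{-\tau m/2}$. Consequently
$$
\Prob\{ S < \tau m/4 \} \le e^{\tau m/4}\, \E e^{-S} \le e^{-\tau m/4}.
$$
A union bound over at most $2|F| + |F|^2 \le 3|F|^2$ events proves the lemma.
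\end{proof}

\end{document}
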